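\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\G{\mathbb{G}}
\newcommand\h{\mathcal{H}}
\newcommand\K{\mathcal{K}}
\newcommand\B{\mathcal{B}}
\newcommand\Ccb{C_{\mathrm{cb}}}
\newcommand\bfd{\mathrm{bfd}}
\newcommand\ov{\overline}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Ellipses, dilations and Crouzeix's inequality]
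{Numerical Range in an Ellipse and the Extremal Domains for Crouzeix's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler, Lykova and Young described the matrices whose numerical range lies in an
ellipse by a factorization of Ando type and, for generic matrices, by a dilation of
Berger type to a contraction on the doubled space $\mathcal{H}\oplus\mathcal{H}$.
We prove both descriptions for every operator on every Hilbert space, and we show
that the doubled space suffices for no other bounded convex domain.

We then prove that ellipses are also exactly the bounded convex domains on which the
constant $2$ in Crouzeix's inequality is best possible. If $\Omega$ is a convex domain
with exterior conformal map $w+\sum_{k\ge1}b_kw^{-k}$ and
$\overline{W(T)}\subseteq\Omega$, then
\[
\|F(T)\|\le\Big(2-c\,\mathrm{area}(\Omega)^2\sum_{k\ge2}|b_k|^2\Big)\sup_\Omega\|F\|
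\]
for every matrix-valued holomorphic $F$, where $c>0$ is absolute. The quadratic
dependence on the distance from an ellipse is optimal. We deduce a complete list of
the convex domains, bounded or not, whose Crouzeix constant is $2$, and we find the
sharp constant for bounded extension from an elliptical slice of the symmetrized bidisc.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with notation and with the earlier work on which we build, and then state
our results.

Hilbert spaces are complex and of arbitrary dimension. The numerical range of
$T\in\B(\h)$ is $W(T)=\{\ip{Tx}{x}:\|x\|=1\}$. We write $\D$ and $\T$ for the open
unit disc and the unit circle. For $\de\in[0,1)$ let
\[
K_\de=\{\nu+\de\bar\nu:|\nu|\le1\}
=\Big\{x+iy:\frac{x^2}{(1+\de)^2}+\frac{y^2}{(1-\de)^2}\le1\Big\},
\]
and let $G_\de$ be the interior of $K_\de$. An \emph{elliptical domain} is the image
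of some $G_\de$ under a map $z\mapsto\lambda z+\mu$ with $\lambda\ne0$. Discs are included.

The \emph{exterior map} of a bounded convex domain $\Omega$ is the conformal map
$\psi$ of $\{|w|>1\}$ onto $\C\setminus\ov\Omega$ with $\psi(\infty)=\infty$ and
$\psi'(\infty)>0$. The \emph{Faber polynomials} $\Phi_k$ of $\Omega$ are defined by
\begin{equation}\label{faber}
\frac{w\psi'(w)}{\psi(w)-z}=1+\sum_{k\ge1}\Phi_k(z)w^{-k}.
\end{equation}
For $G_\de$ we have $\psi(w)=w+\de/w$, so that, for any operator $T$ and small $z$,
\begin{equation}\label{gen}
\frac{1-\de z^2}{1-zT+\de z^2}=1+\sum_{k\ge1}\Phi_k(T)z^k .
\end{equation}

\begin{center}{\sc 1.1. The theorems of Berger and Ando}\end{center}

Berger \cite{berg} showed that $W(T)\subseteq\ov\D$ exactly when
$T^k=2P_\h U^k|\h$, $k\ge1$, for a unitary $U$ on a larger space. Here $P_\h$ is the
orthogonal projection onto $\h$. Ando \cite[Theorem 1]{Ando} parametrized the same class.

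\begin{thm}\label{ando}{\bf (Ando)}
An operator $S\in\B(\h)$ satisfies $W(S)\subseteq\ov\D$ if and only if
$S=\sqrt{1+A}\,B\sqrt{1-A}$ for contractions $A=A^*$ and $B$ on $\h$.
\end{thm}

Agler, Lykova and Young \cite{ALY} carried these results over to $K_\de$. In the
notation of \eqref{gen}, their version of Berger's theorem reads
$\Phi_k(T)=2P_\h U^k|\h$. Their principal step is to replace $U$ by a contraction on
$\h\oplus\h$, which they call an \emph{even stranger dilation}. They do so when $T$ is
\emph{generic}, which requires that $\dim\h<\infty$, that the eigenvalues of $T$ be
simple, and that none of them be a focus of $K_\de$. By compactness they then obtain,
for $\dim\h<\infty$, an Ando factorization and a model in terms of Douglas--Paulsen
operators.

\begin{center}{\sc 1.2. Even stranger dilations of arbitrary operators}\end{center}

Our first theorem removes both the genericity and the restriction on the dimension.
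We identify $\h$ with $\h\oplus\{0\}$ and put $J=1\oplus(-1)$ on $\h\oplus\h$.

\begin{thm}\label{structure}
Let $\de\in[0,1)$, let $\Phi_k$ be the Faber polynomials of $G_\de$, and let
$T\in\B(\h)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $W(T)\subseteq K_\de$.
\item There are contractions $A=A^*$ and $B$ on $\h$ with
\[
T=2\sqrt\de\,A+(1-\de)\sqrt{1+A}\,B\sqrt{1-A}.
\]
\item There are commuting contractions $X_1,X_2$ on $\h\oplus\h$ with
\[
X_1X_2=\de,\qquad X_2=JX_1J,\qquad T=(X_1+X_2)|\h .
\]
\item There is a contraction $Y$ on $\h\oplus\h$ with
\begin{equation}\label{stranger}
\Phi_k(T)=2P_\h Y^k|\h,\qquad k=1,2,\dots.
\end{equation}
\item There is a unitary $U$ on a space $\K\supseteq\h$ with
$\Phi_k(T)=2P_\h U^k|\h$ for all $k\ge1$.
\end{enumerate}
\end{thm}

The proof, in Section \ref{sec.structure}, is by explicit formulae. The step
(i)$\Rightarrow$(ii) uses the real-affine reduction to Ando's theorem that underlies
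the dilation theorem of Choi and Li \cite{CL}, and should be regarded as a form of
that theorem. The equivalence of (i) and (v) is in \cite{ALY}.

\begin{center}{\sc 1.3. The Crouzeix constants of a convex domain}\end{center}

The main application in \cite{ALY} is to the norm
\[
\|F\|_{\bfd}=\sup\{\|F(T)\|:\ov{W(T)}\subseteq\Omega\}
\]
of a holomorphic function on a convex domain $\Omega$, named after B. and F. Delyon
\cite{DD}. Let $C(\Omega)$ be the least constant such that
$\|F\|_\bfd\le C(\Omega)\sup_\Omega|F|$ for all bounded holomorphic scalar $F$. Let
$\Ccb(\Omega)\ge C(\Omega)$ be the corresponding constant for matrix-valued $F$ of all
sizes. Both are invariant under the maps $z\mapsto\lambda z+\mu$.

These constants are studied in \cite{BCD,Cr16}. For the disc both equal $2$
\cite{OA}. Crouzeix and Palencia \cite{CP} proved the universal bound $1+\sqrt2$, and
Malman, Mashreghi, O'Loughlin and Ransford \cite{MMOR} lowered it by an amount
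depending on the domain. Crouzeix's conjecture $C(\Omega)\le2$ was proved in 2026 by
Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}, and the bound
$\Ccb(\Omega)\le2$ by OpenAI \cite{OAI,OAI2}.

There remains the question of which domains have constant $2$. Crouzeix \cite{Cr16}
singled out the disc and the strip as natural candidates for the largest constant.
Putinar and Tsikalas \cite{PT} have shown that the strip has constant $2$ and that
every sector has complete constant less than $2$. As far as we know, no bounded convex
domain has been shown to have constant less than $2$.\footnote{The preprint
\cite{Rig}, which we have not seen, appears from its title to concern the case of
equality in Crouzeix's inequality. The constants considered here are suprema over all
dimensions, and need not be attained; see Theorem \ref{bidisc}.}

\begin{center}{\sc 1.4. A characterization of ellipses}\end{center}

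The analogue of (v) in Theorem \ref{structure} holds for every convex domain with
analytic boundary; see \cite{PT}. By contrast, (iv) is peculiar to ellipses, and so is
the constant $2$.

\begin{thm}\label{character}
For a bounded convex domain $\Omega$ with Faber polynomials $\Phi_k$, the following are
equivalent.
\begin{enumerate}[(i)]
\item $\Omega$ is an elliptical domain.
\item For every $\h$ and every $T\in\B(\h)$ with $W(T)\subseteq\ov\Omega$, some
contraction $Y$ on $\h\oplus\h$ satisfies \eqref{stranger}.
\item $C(\Omega)=2$.
\item $\Ccb(\Omega)=2$.
\end{enumerate}
\end{thm}

The substantial implication is (iv)$\Rightarrow$(i), and we prove it in quantitative
form. After a translation and a dilation, $\Omega$ is \emph{normalized}, in the sense that
\begin{equation}\label{normalized}
\psi(w)=w+\sum_{k\ge1}b_kw^{-k}.
\end{equation}
We then put
\[
a(\Omega)=1-\sum_{k\ge1}k|b_k|^2,\qquad
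\eta(\Omega)=\Big(\sum_{k\ge2}|b_k|^2\Big)^{1/2}.
\]
The area of the normalized domain is $\pi a(\Omega)$, so $0<a(\Omega)\le1$. The number
$\eta(\Omega)$ is the distance in $L^2(\T)$ from $\psi$ to the Zhukovskii maps $w+b/w$.
It vanishes exactly when $\Omega$ is elliptical. The following is our main result.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that every bounded convex domain $\Omega$
satisfies
\begin{equation}\label{mainineq}
\Ccb(\Omega)\le 2-c\,a(\Omega)^2\,\eta(\Omega)^2 .
\end{equation}
The exponent of $\eta$ cannot be lowered, even if $\Ccb$ is replaced by $C$.
\end{thm}

No smoothness is assumed. Thus each convex polygon, for example, has a constant less
than $2$ which is valid in all dimensions and for matrix coefficients of all sizes.
We do not optimize $c$ or the exponent of $a$, and we do not find the exact constant
of any bounded domain other than an ellipse.

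We start from the proof of the bound $2$ in \cite{OAI}. Lemma \ref{kernel} and
Lemma \ref{basic} below reproduce that argument. To it we add three ingredients:
a spectral gap for the double-layer operator which depends only on $a(\Omega)$
(Proposition \ref{gap}); dimension-free estimates for nearly extremal operators and
functions (Lemmas \ref{near} and \ref{uve}); and an identity involving two boundary
points (Proposition \ref{twopoint}). The identity converts near extremality into an
approximate symmetry of the distances from boundary points to tangent lines, and only
ellipses have that symmetry.

\begin{center}{\sc 1.5. Unbounded domains}\end{center}

The uniformity of Theorem \ref{main} allows us to finish the classification.

\begin{thm}\label{unbounded}
Let $\Omega\ne\C$ be an unbounded convex domain. If $\Omega$ contains a sector of
positive opening, then $\Ccb(\Omega)<2$. Otherwise $C(\Omega)=\Ccb(\Omega)=2$.
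\end{thm}

In particular the inside of a parabola has constant $2$. Sectors and the strip are the
cases treated in \cite{PT}.

\begin{center}{\sc 1.6. Extension to the symmetrized bidisc}\end{center}

The symmetrized bidisc $\G=\{(z+w,zw):z,w\in\D\}$ meets the line $\C\times\{\de\}$ in
$G_\de\times\{\de\}$. We shall use the following result from \cite[Section 12]{ALY}.

\begin{thm}\label{alyext}{\bf (Agler, Lykova and Young)}
Let $\de\in(0,1)$ and $\phi\in H^\infty(G_\de)$. Among the functions
$\Psi\in H^\infty(\G)$ with $\Psi(\cdot,\de)=\phi$ there is one of least supremum norm,
and that norm is $\|\phi\|_\bfd$.
\end{thm}

We determine how much the norm can grow under extension.

\begin{thm}\label{bidisc}
Let $\de\in(0,1)$. Every nonzero $\phi\in H^\infty(G_\de)$ has an extension
$\Psi\in H^\infty(\G)$ with $\|\Psi\|_\infty<2\|\phi\|_\infty$. For no $\de$ can the
constant $2$ be replaced by a smaller one.
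\end{thm}

\section{Even stranger dilations without genericity}\label{sec.structure}

In this section $\Phi_k$ refers to $G_\de$. If $X_1,X_2$ commute and $X_1X_2=\de$, then
\[
\frac1{1-zX_1}+\frac1{1-zX_2}-1=\frac{1-\de z^2}{1-z(X_1+X_2)+\de z^2}
\]
for small $z$, and so, by \eqref{gen},
\begin{equation}\label{dickson}
\Phi_k(X_1+X_2)=X_1^k+X_2^k,\qquad k\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{structure}]
Put $S=(T-\de T^*)/(1-\de^2)$. Then $T=S+\de S^*$, so (i) is equivalent to
$W(S)\subseteq\ov\D$.

(i)$\Rightarrow$(ii). By Theorem \ref{ando}, $S=\sqrt{1+A_0}\,B_0\sqrt{1-A_0}$ with
contractions $A_0=A_0^*$ and $B_0$. Define $V_1,V_2:\h\to\h\oplus\h$ by
\[
V_1=\begin{bmatrix}1\\0\end{bmatrix}\sqrt{\tfrac{1+A_0}2},\qquad
V_2=\begin{bmatrix}B_0\\ \sqrt{1-B_0^*B_0}\end{bmatrix}\sqrt{\tfrac{1-A_0}2}.
\]
The column $V$ with entries $V_1,V_2$ is an isometry, and $S=2V_1^*V_2$. Hence
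\[
T=2V^*\begin{bmatrix}0&1\\ \de&0\end{bmatrix}V .
\]
The scalar matrix here has eigenvalues $\pm\sqrt\de$ and squared Hilbert--Schmidt norm
$2\de+(1-\de)^2$, so it is unitarily equivalent to
$\left[\begin{smallmatrix}\sqrt\de&1-\de\\0&-\sqrt\de\end{smallmatrix}\right]$.
Absorbing the unitary into $V$, we obtain $W_1,W_2$ with $W_1^*W_1+W_2^*W_2=1$ and
\[
T=2\sqrt\de\,(W_1^*W_1-W_2^*W_2)+2(1-\de)W_1^*W_2 .
\]
Let $A=W_1^*W_1-W_2^*W_2$. The polar decompositions are $W_1=U_1\sqrt{(1+A)/2}$ and
$W_2=U_2\sqrt{(1-A)/2}$, with partial isometries $U_1,U_2$. Thus (ii) holds with
$B=U_1^*U_2$.

(ii)$\Rightarrow$(iii). Let $A_\pm=\sqrt{(1\pm A)/2}$ and
\[
Q=\begin{bmatrix}A_+&A_-\\-A_-&A_+\end{bmatrix}
\begin{bmatrix}\sqrt\de&(1-\de)B\\0&-\sqrt\de\end{bmatrix}
\begin{bmatrix}A_+&-A_-\\A_-&A_+\end{bmatrix}.
\]
The outer factors are mutually inverse unitaries. The middle factor has square $\de$.
Its norm is at most that of
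$\left[\begin{smallmatrix}\sqrt\de&1-\de\\0&\sqrt\de\end{smallmatrix}\right]$, whose
singular values are $1$ and $\de$. Hence $Q^2=\de$ and $\|Q\|\le1$, while (ii) says that
$Q_{11}=T/2$. Put $X_1=QJ$ and $X_2=JQ$. These contractions satisfy
$X_1X_2=X_2X_1=\de$, $X_2=JX_1J$ and $X_1+X_2=T\oplus(-2Q_{22})$.

(iii)$\Rightarrow$(iv). Since $X_2^k=JX_1^kJ$, the operators $X_1^k$ and $X_2^k$ have the
same compression to $\h$. By \eqref{dickson} we may take $Y=X_1$.

(iv)$\Rightarrow$(v). Take a unitary power dilation of $Y$.

(v)$\Rightarrow$(i). The function $V(z)=P_\h(1+zU)(1-zU)^{-1}|\h$ has nonnegative real
part on $\D$. Let $E(z)=1-zT+\de z^2$. By \eqref{gen}, $V(z)E(z)=1-\de z^2$ near $0$, and
hence on $\D$. Therefore
\[
0\le E(z)^*\big(\re V(z)\big)E(z)=\re\big((1-\de\bar z^2)E(z)\big).
\]
For $z\in\T$ the right side equals $(1-\de^2)(1-\re zS)$. By continuity $\re zS\le1$ for
all $z\in\T$, that is, $W(S)\subseteq\ov\D$.
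\end{proof}

An invertible $X$ with $\|X\|\le1$ and $\|\de X^{-1}\|\le1$ is called in \cite{ALY} a
\emph{Douglas--Paulsen operator with parameter $\de$}.

\begin{cor}
Let $\de\in(0,1)$ and $T\in\B(\h)$. Then $W(T)\subseteq K_\de$ if and only if $T$ is the
restriction of $X+\de X^{-1}$ to an invariant subspace, for some Douglas--Paulsen
operator $X$ with parameter $\de$. One can take $X$ on $\h\oplus\h$.
\end{cor}

\begin{proof}
For necessity take $X=X_1$. Conversely, let $X$ act on $\K$ and let $Y$ be the conjugate
of $X\oplus\de X^{-1}$ by the unitary
$2^{-1/2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. By \eqref{dickson},
$\Phi_k(X+\de X^{-1})=2P_\K Y^k|\K$. Thus $W(X+\de X^{-1})\subseteq K_\de$, and
restriction does not enlarge the numerical range.
\end{proof}

\begin{rem}
For generic $T$, \cite{ALY} uses operators on $\h$ itself with sum $T$ and product $\de$.
In general the space must be enlarged. Let $\de\in(0,1)$ and
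$T=\left[\begin{smallmatrix}2\sqrt\de&\eps\\0&2\sqrt\de\end{smallmatrix}\right]$ with
$\eps>0$ small, so that $W(T)\subseteq K_\de$. Such a pair on $\C^2$ would commute and
satisfy $(X_1-X_2)^2=T^2-4\de$. But a nonzero nilpotent $2\times2$ matrix has no square
root.
\end{rem}

\section{A spectral gap for the double-layer operator}\label{sec.gap}

Integrals over $\T$ and $\T^2$ are taken with respect to normalized Lebesgue measure. We
write $H^2_0$ for the closed span in $L^2(\T)$ of $w,w^2,\dots$, and use the same symbol
for matrix-valued functions with entries in this space.

We use two classical facts \cite[Chapters 1 and 2]{Pom}. If $\psi$ as in
\eqref{normalized} is univalent in $|w|>1$, then the set it omits lies in $2\ov\D$. That
set is convex if and only if
\begin{equation}\label{convex}
\re\big(1+w\psi''(w)/\psi'(w)\big)>0,\qquad |w|>1.
\end{equation}

\begin{defin}
A bounded convex domain is \emph{regular} if it is normalized and its exterior map
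extends univalently to $|w|>r_0$ for some $r_0<1$.
\end{defin}

Until the proof of Theorem \ref{main} at the end of Section \ref{sec.main}, $\Omega$ is
regular, $a=a(\Omega)$ and $\eta=\eta(\Omega)$. For $w\in\T$ the vector
\[
N(w)=w\psi'(w)=w-\sum_{k\ge1}kb_kw^{-k}
\]
is an outward normal to $\Omega$ at $\psi(w)$. By convexity,
\begin{equation}\label{defD}
D(s,t):=\re\big(\ov{N(s)}\,(\psi(s)-\psi(t))\big)\ge0,\qquad s,t\in\T .
\end{equation}

\begin{lem}\label{bounds}
On $\T$ we have $|\psi|\le2$ and $|N|\le4$. Moreover $\sum_{k\ge1}k^3|b_k|^2\le1$.
\end{lem}

\begin{proof}
The first bound was recalled above. By \eqref{convex} and Herglotz's theorem,
$\psi'(w)=\exp\int2\log(1-\zeta/w)\,d\mu(\zeta)$ for a probability measure $\mu$ on $\T$,
so $|\psi'|\le4$. Finally, \eqref{convex} says that $\re(wN'/N)\ge0$, whence
$0\le\int\re(wN'\ov N)=1-\sum k^3|b_k|^2$.
\end{proof}

The \emph{double-layer operator} $L$ is given by
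\[
(Lg)(s)=\int k(s,t)g(t)\,dt,\qquad
k(s,t)=2\re\frac{N(t)}{\psi(t)-\psi(s)}=\frac{2D(t,s)}{|\psi(t)-\psi(s)|^2}.
\]
By Lemma \ref{bounds}, $k(s,t)\ge D(t,s)/8\ge0$. The next lemma collects known facts; see
\cite[Section 2]{OAI}.

\begin{lem}\label{kernel}
The kernel $k$ is bounded and has integral $1$ in each variable. If $g\in H^2_0$, then
$Lg$ has only strictly negative frequencies, and
$\widehat{Lg}(-1)=\sum_{j\ge1}jb_j\hat g(j)$. For $j\ge1$ we have
$\Phi_j\circ\psi=w^j+L(w^j)$ on $\T$.
\end{lem}

\begin{proof}
The function $(\psi(t)-\psi(s))/(t-s)$ is holomorphic and zero-free for $|s|,|t|>r_0$,
and equals $1$ when either variable is $\infty$. Logarithmic differentiation in $t$ gives
\[
\frac{N(t)}{\psi(t)-\psi(s)}-\frac t{t-s}=\sum_{j,l\ge1}c_{jl}t^{-j}s^{-l},
\]
with absolute convergence on $\T^2$. Expansion at $s=\infty$ shows that $c_{j1}=jb_j$.
Comparison with \eqref{faber} shows that $\Phi_j(\psi(s))=s^j+\sum_lc_{jl}s^{-l}$. Since
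$2\re\frac t{t-s}=1$ for distinct $s,t\in\T$, we have
$k(s,t)=1+2\re\sum c_{jl}t^{-j}s^{-l}$. All the assertions follow.
\end{proof}

The lemma implies that $L$ is a contraction on $L^2(\T)$, which is what \cite{OAI} uses.
We need a strict bound that does not depend on the smoothness of the boundary.

\begin{prop}\label{gap}
Let $\gamma=a^2/50$. Then $\|Lg\|_2^2\le(1-\gamma)\|g\|_2^2$ for all $g\in H^2_0$.
\end{prop}

\begin{proof}
It is enough to treat scalar $g$. Let $\mathcal E=\|g\|_2^2-\|Lg\|_2^2$. By Lemma
\ref{kernel},
\[
\mathcal E=\iint k(s,t)\,|g(t)-Lg(s)|^2\ge\frac18\iint D(t,s)\,|g(t)-Lg(s)|^2 .
\]
For every $s$ we have $\int D(t,s)\,dt=\re\int\ov N\psi=a$. So Jensen's inequality gives
\begin{equation}\label{jensen}
\mathcal E\ge\frac a8\,\|\ell-Lg\|_2^2,\qquad\text{where }\
\ell(s)=\frac1a\int D(t,s)g(t)\,dt .
\end{equation}
By \eqref{defD}, $\ell=\lambda_0+\lambda\psi+\mu\ov\psi$ for some constants
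$\lambda_0,\lambda,\mu$. Let $q$ be the part of $Lg$ with frequencies $\le-2$. The parts
of $\ell-Lg$ with frequencies $1$, $\ge2$ and $\le-2$ have norms
\[
d_1=|\lambda+\mu\bar b_1|,\qquad d_2=|\mu|\eta,\qquad
d_3=\Big\|\lambda\sum_{k\ge2}b_kw^{-k}-q\Big\|_2 .
\]
As $\eta\le1$ and $|b_1|\le1$, we get $\|q\|_2\le|\lambda|\eta+d_3\le d_1+d_2+d_3$.
Hence, by \eqref{jensen},
\[
\|q\|_2^2\le3\|\ell-Lg\|_2^2\le24\,\mathcal E/a .
\]
For the remaining frequency, Lemma \ref{bounds} gives
\[
\sum j^2|b_j|^2\le\Big(\sum j|b_j|^2\Big)^{1/2}\Big(\sum j^3|b_j|^2\Big)^{1/2}
\le\sqrt{1-a}\le1-\frac a2 ,
\]
so $|\widehat{Lg}(-1)|^2\le(1-a/2)\|g\|_2^2$ by Lemma \ref{kernel}. Adding the two
estimates, we find that $\|g\|_2^2-\mathcal E\le(1-a/2)\|g\|_2^2+24\,\mathcal E/a$. Thus
$\frac a2\|g\|_2^2\le25\,\mathcal E/a$.
\end{proof}

\section{The structure of nearly extremal pairs}\label{sec.near}

For matrices we write $\ip Z{Z'}=\tr(Z'^*Z)$. The Schatten $p$-norm is $|Z|_p$, and
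$\|Z\|$ is the operator norm. For matrix functions on $\T$ or $\T^2$ we write
\[
\|H\|_p=\Big(\int|H|_p^p\Big)^{1/p},\qquad (H,H')=\int\ip H{H'} .
\]
All constants implied by $O(\cdot)$ in this section and the next are absolute. For
functions, $H=H'+O(\theta)$ means that $\|H-H'\|_2=O(\theta)$. When a polynomial $G$
appears as a function on $\T$, it stands for $G\circ\psi$.

Fix an $n\times n$ matrix $T$ with $W(T)\subseteq\Omega$. Then $\|T\|\le4$, because
$\Omega\subseteq2\D$. An $m\times m$ matrix polynomial $G(z)=\sum z^jG^{(j)}$ acts on the
Hilbert space of $n\times m$ matrices by
\[
G[Z]=\sum_jT^jZG^{(j)} .
\]
This operator is unitarily equivalent to $G^{t}(T)$, and the transpose $G^t$ has the same
supremum norm as $G$. So it suffices to estimate operators of this form. Note that
$(GF)[Z]=F[G[Z]]$. On $\T$ let
\[
R=N\,(\psi-T)^{-1}=1+\sum_{k\ge1}\Phi_k(T)w^{-k},\qquad P=R+R^* .
\]
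Cauchy's formula gives $G[Z]=\int RZG$. We have $\int P=2$, and $P\ge0$ because
$(\psi-T)^*P(\psi-T)=2\re\big(\ov N(\psi-T)\big)\ge0$.

Now fix an $m\times m$ matrix polynomial $F$ with $\|F\|\le1$ on $\Omega$. Let $\kappa$ be
the norm of $Z\mapsto F[Z]$, and assume that $\kappa>0$. Choose nonzero singular vectors
$Z_1,Z_2$, so that
\begin{equation}\label{singular}
F[Z_1]=\kappa Z_2,\qquad \ip{F[Z]}{Z_2}=\kappa\ip Z{Z_1}\quad\text{for all }Z.
\end{equation}
For $i=1,2$ define
\[
\rho_i=Z_i^*Z_i,\qquad p_i=Z_i^*RZ_i-\rho_i,\qquad P_i=Z_i^*PZ_i=2\rho_i+p_i+p_i^*,
\]
and let
\[
M=Z_2^*RZ_1,\qquad M'=Z_1^*RZ_2,\qquad M_0=Z_2^*Z_1,\qquad B=Z_2^*PZ_1=M+M'^* .
\]
The functions $p_i^*$ and $M^*-M_0^*$ belong to $H^2_0$. Put
\[
\alpha_i=\tfrac12\|P_i\|_2=\big(|\rho_i|_2^2+\tfrac12\|p_i\|_2^2\big)^{1/2}.
\]
Multiplying $Z_1$ and $Z_2$ by the same positive number, we arrange that
$\max(\alpha_1,\alpha_2)=1$. In particular $|\rho_i|_2\le1$. Finally, let
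\[
G_i=\rho_i+\tfrac12(p_i^*+Lp_i^*),\qquad H_1=G_1F,\qquad H_2=FG_2 .
\]

Apart from the term containing $\gamma$, the following lemma is the argument of
\cite[Section 3]{OAI}.

\begin{lem}\label{basic}
For $i=1,2$,
\begin{gather}
(H_i,M^*)=\kappa\alpha_i^2,\qquad
\|H_i\|_2^2\le\|G_i\|_2^2\le\alpha_i^2-\tfrac\gamma4\|p_i\|_2^2,\label{tests}\\
\kappa^2\le\|M\|_2^2\le\|M\|_2^2+\|M'\|_2^2+2|M_0|_2^2=\|B\|_2^2\le4\alpha_1\alpha_2\le4.
\label{chain}
\end{gather}
\end{lem}

\begin{proof}
For a matrix polynomial $G$, the relations \eqref{singular} give
$\ip{(GF)[Z_1]}{Z_2}=\kappa\ip{G[Z_1]}{Z_1}$ and
$\ip{(FG)[Z_1]}{Z_2}=\kappa\ip{G[Z_2]}{Z_2}$. That is,
\[
(GF,M^*)=\kappa\,(G,\rho_1+p_1^*),\qquad (FG,M^*)=\kappa\,(G,\rho_2+p_2^*).
\]
By Lemma \ref{kernel}, $G_i$ is a limit of polynomials in $L^2$, so we may substitute
$G_1$ in the first identity and $G_2$ in the second. The functions $\rho_i$, $p_i^*$ and
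$Lp_i^*$ are mutually orthogonal. Together with Proposition \ref{gap}, this gives
\eqref{tests}. Choosing $i$ with $\alpha_i=1$, we obtain $\kappa\le\|M\|_2$.

The equality in \eqref{chain} holds because $M$ and $M'^*$ share only the frequency $0$,
where both have coefficient $M_0$. Since $B=(P^{1/2}Z_2)^*(P^{1/2}Z_1)$, H\"older's
inequality gives
\[
|B|_2^2\le|P^{1/2}Z_1|_4^2\,|P^{1/2}Z_2|_4^2=|P_1|_2\,|P_2|_2
\]
pointwise. Hence $\|B\|_2^2\le\|P_1\|_2\|P_2\|_2=4\alpha_1\alpha_2$.
\end{proof}

We measure the distance from equality by
\[
\eps=(1-\kappa^2/4)^{1/2},\qquad \theta=\eps/\sqrt\gamma\ \ge\ \eps .
\]
Our aim is to prove that $\eta=O(\theta)$. Let $f=F\rho_2$, so that $|f|_2\le1$ on $\T$.

\begin{lem}\label{near}
\begin{enumerate}[(i)]
\item Each of $p_1,p_2,M',M_0$ is $O(\theta)$.
\item $|\rho_2|_2^2=1-O(\theta^2)$ and $\|f\|_2^2=1-O(\theta^2)$.
\item Each of $M^*$, $B^*$ and $2\rho_1F$ is $2f+O(\theta)$, and $MF=2\rho_2+O(\theta)$.
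\item There is $g\in H^2_0$ with $|g|_2\le1$ on $\T$ and $g=f+O(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{chain}, $\|M'\|_2^2+2|M_0|_2^2\le4\eps^2$ and $1-\eps^2\le\alpha_i\le1$. Since
$\|M\|_2\le2$, \eqref{tests} gives $\|H_i\|_2\ge\kappa\alpha_i^2/2$. Therefore
\begin{equation}\label{squeeze}
1-5\eps^2\le(1-\eps^2)^5\le\|H_i\|_2^2\le\|G_i\|_2^2\le1-\tfrac\gamma4\|p_i\|_2^2 .
\end{equation}
Thus $\|p_i\|_2^2\le20\theta^2$, which completes (i). It follows that
$G_i=\rho_i+O(\theta)$ and that
$|\rho_2|_2^2=\alpha_2^2-\frac12\|p_2\|_2^2=1-O(\theta^2)$.

Let $D_F=(1-F^*F)^{1/2}$. By \eqref{squeeze},
$\|D_FG_2\|_2^2=\|G_2\|_2^2-\|H_2\|_2^2\le5\eps^2$, so $D_F\rho_2=O(\theta)$. Hence
$\|f\|_2^2=|\rho_2|_2^2-\|D_F\rho_2\|_2^2=1-O(\theta^2)$, which completes (ii). We also
obtain $f^*F=\rho_2-\rho_2D_F^2=\rho_2+O(\theta)$.

Next, as $\kappa\ge2(1-\eps^2)$,
\[
\|M^*-2H_i\|_2^2\le8-4\kappa\alpha_i^2\le8-8(1-\eps^2)^3\le24\eps^2 .
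\]
Since $H_1=\rho_1F+O(\theta)$, $H_2=f+O(\theta)$ and $B=M+O(\theta)$, assertion (iii)
follows.

For (iv), let $g_0=(M^*-M_0^*)/2\in H^2_0$, so that $g_0=f+O(\theta)$. The function
$\tau=\log^+|g_0|_2$ satisfies $0\le\tau\le|g_0-f|_2$, because $|f|_2\le1$. Let
$\tilde\tau$ be its conjugate function, with mean zero, and let
$\omega=\exp(-\tau-i\tilde\tau)\in H^\infty$. Then $g=\omega g_0$ lies in $H^2_0$ and
$|g|_2\le1$. As $|1-e^{-z}|\le|z|$ for $\re z\ge0$, we have
$\|1-\omega\|_2\le\sqrt2\,\|\tau\|_2=O(\theta)$. Hence
$g-f=\omega(g_0-f)+(\omega-1)f=O(\theta)$.
\end{proof}

We now introduce three $n\times m$ matrix functions on $\T$:
\[
u=(Z_1F-Z_2)\rho_2^{1/2},\qquad v=Ru,\qquad e=(\psi-T)^*Pu .
\]
By the definitions of $R$ and $P$,
\begin{equation}\label{eigen}
(\psi-T)v=Nu,\qquad (\psi-T)^*v=e-\ov Nu .
\end{equation}
We have no dimension-free bound for $\|v\|_2$, but the following weak estimates suffice.

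\begin{lem}\label{uve}
For every scalar $\phi\in L^\infty(\T)$,
\begin{equation}\label{weak}
\Big|\int\phi\, e\Big|_2=O(\theta\|\phi\|_\infty),\qquad
\Big|\int\phi\, v\Big|_2=O(\|\phi\|_\infty).
\end{equation}
Moreover, let $\Gamma(s,t)=\ip{g(s)}{g(t)}$, with $g$ as in Lemma \ref{near}. Then, in
$L^2(\T^2)$,
\begin{equation}\label{pairing}
\ip{v(s)}{u(t)}=\Gamma(s,t)-1+O(\theta),\qquad \ip{u(s)}{v(t)}=\Gamma(s,t)-1+O(\theta).
\end{equation}
\end{lem}

\begin{proof}
Let $y$ be a square integrable $n\times m$ matrix function. Pair $\int Py$ with a constant
matrix and apply the Cauchy--Schwarz inequality for the positive form
$\int\ip{P\,\cdot}{\cdot}$. Since $\int P=2$, the result is
\begin{equation}\label{CS}
\Big|\int Py\Big|_2^2\le2\int\ip{Py}y .
\end{equation}

Expanding the definition of $u$, we have
\[
\int\ip{Pu}u=(P_1,F\rho_2F^*)+(P_2,\rho_2)-2\re(f,B^*).
\]
Each of the first two terms is at most $2$. By \eqref{chain} and Lemma \ref{near},
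\[
4\re(f,B^*)=4\|f\|_2^2+\|B\|_2^2-\|B^*-2f\|_2^2\ge8-O(\theta^2).
\]
Hence $\int\ip{Pu}u=O(\theta^2)$, and \eqref{CS} gives
$|\int\phi Pu|_2=O(\theta\|\phi\|_\infty)$. Now
$\int\phi e=\int\phi\ov\psi Pu-T^*\int\phi Pu$, with $|\psi|\le2$ and $\|T\|\le4$. This
proves the first estimate in \eqref{weak}.

For the second we use the matrix form of M. Riesz's theorem for the exponent $4$: the
part $\Theta_+$ of $\Theta$ with strictly positive frequencies satisfies
$\|\Theta_+\|_4=O(\|\Theta\|_4)$. We recall the standard proof. It suffices to treat a
Hermitian trigonometric polynomial $x$ of mean zero. Then $2x_+=x+i\tilde x$ with
$\tilde x$ Hermitian, and $\int\tr(x+i\tilde x)^4=0$. Taking real parts and using
H\"older's inequality, we get $\|\tilde x\|_4^4\le6\|x\|_4^2\|\tilde x\|_4^2$, as required.

The function $R$ has no positive frequencies and has mean $1$. So for every bounded
$m\times m$ matrix function $\Theta$,
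\[
\int RZ_i\Theta=Z_i\hat\Theta(0)+\int PZ_i\Theta_+ .
\]
Since $|Z_i|_4^2=|\rho_i|_2\le1$, the first term has Hilbert--Schmidt norm at most
$\|\Theta\|_4$. By \eqref{CS}, the squared norm of the second is at most
$2(P_i,\Theta_+\Theta_+^*)\le4\|\Theta_+\|_4^2$. Thus
$|\int RZ_i\Theta|_2=O(\|\Theta\|_4)$. Apply this with $i=1$,
$\Theta=\phi F\rho_2^{1/2}$ and with $i=2$, $\Theta=\phi\rho_2^{1/2}$. In both cases
$\|\Theta\|_4\le\|\phi\|_\infty$, and the second estimate in \eqref{weak} follows.

Finally, $\ip{v(s)}{u(t)}=\tr\big(\rho_2\,\Lambda(s,t)\big)$, where
\[
\Lambda(s,t)=F(t)^*\big(\rho_1+p_1(s)\big)F(s)-F(t)^*M'(s)-M(s)F(s)+\rho_2+p_2(s).
\]
By Lemma \ref{near}, $\Lambda(s,t)=F(t)^*f(s)-\rho_2+O(\theta)$. Hence
\[
\ip{v(s)}{u(t)}=\ip{f(s)}{f(t)}-|\rho_2|_2^2+O(\theta).
\]
The number $1-|\rho_2|_2^2$ lies in $[0,1]$ and is $O(\theta^2)$, so it is $O(\theta)$.
Since $|f|_2\le1$ and $|g|_2\le1$, replacing $f$ by $g$ also costs $O(\theta)$. This
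proves the first formula in \eqref{pairing}. The second follows on interchanging $s$ and
$t$ and taking complex conjugates.
\end{proof}

\section{A remainder term in Crouzeix's inequality}\label{sec.main}

We keep the notation of Section \ref{sec.near}. The asymmetry of the kernel \eqref{defD}
is measured by
\[
E(s,t)=2D(s,t)-2D(t,s),
\]
which depends only on $\Omega$.

\begin{prop}\label{twopoint}
For all scalar $\phi,\chi\in L^\infty(\T)$,
\[
\iint E(s,t)\big(1-\Gamma(s,t)\big)\phi(s)\chi(t)=O(\theta\|\phi\|_\infty\|\chi\|_\infty).
\]
\end{prop}

\begin{proof}
Let $\Delta=\psi(s)-\psi(t)$. Writing $\Delta=(\psi(s)-T)-(\psi(t)-T)$ and using
\eqref{eigen}, we obtain
\begin{align*}
\Delta\ip{v(s)}{v(t)}&=N(s)\ip{u(s)}{v(t)}+N(t)\ip{v(s)}{u(t)}-\ip{v(s)}{e(t)},\\
\ov\Delta\ip{v(s)}{v(t)}&=-\ov{N(s)}\ip{u(s)}{v(t)}-\ov{N(t)}\ip{v(s)}{u(t)}+\ip{e(s)}{v(t)}.
\end{align*}
Multiply the first equation by $\ov\Delta$ and the second by $\Delta$, and subtract. The
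term $\ip{v(s)}{v(t)}$ disappears, leaving
\[
2D(s,t)\ip{u(s)}{v(t)}-2D(t,s)\ip{v(s)}{u(t)}
=\ov\Delta\ip{v(s)}{e(t)}+\Delta\ip{e(s)}{v(t)} .
\]
By Lemma \ref{bounds}, $0\le D\le16$. So by \eqref{pairing} the left side is
$E(\Gamma-1)+O(\theta)$ in $L^2(\T^2)$. Integrate the right side against $\phi(s)\chi(t)$.
The result is a sum of four terms, each of the form
$\pm\ip{\int\phi_1v}{\int\chi_1e}$ or $\pm\ip{\int\phi_1e}{\int\chi_1v}$, where
$\|\phi_1\|_\infty\|\chi_1\|_\infty\le2\|\phi\|_\infty\|\chi\|_\infty$. By \eqref{weak},
each term is $O(\theta\|\phi\|_\infty\|\chi\|_\infty)$.
\end{proof}

To remove the factor $1-\Gamma$ we use Grothendieck's inequality \cite{Pis}. The form
below follows from the usual matrix form on approximating by simple functions.

\begin{thm}\label{groth}{\bf (Grothendieck)}
There is an absolute constant $K_G$ with the following property. Let $H\in L^1(\T^2)$
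satisfy $|\iint H(s,t)\phi(s)\chi(t)|\le\beta\|\phi\|_\infty\|\chi\|_\infty$ for all
scalar $\phi,\chi\in L^\infty(\T)$. Then
\[
\Big|\iint H(s,t)\ip{\phi(s)}{\chi(t)}\Big|\le K_G\,\beta\,\|\phi\|_\infty\|\chi\|_\infty
\]
for all bounded measurable $\phi,\chi$ with values in a finite-dimensional Hilbert space.
\end{thm}

\begin{prop}\label{eta}
We have $\eta=O(\theta)$.
\end{prop}

\begin{proof}
Let
\[
\phi(s)=\sum_{k\ge2}\frac{\bar b_k}{k+1}\,s^k .
\]
Then $\|\phi\|_2\le\eta/3$, and $\|\phi\|_\infty\le\eta$ by the Cauchy--Schwarz inequality.
For $j=0,1,2$,
\[
\phi(s)\,t\,\Gamma(s,t)^j=\ip{\phi(s)g(s)^{\otimes j}}{\bar t\,g(t)^{\otimes j}} .
\]
Apply Proposition \ref{twopoint} and Theorem \ref{groth} to these three functions, and add
the results. We get
\begin{equation}\label{telescope}
\iint E(s,t)\,\phi(s)\,t-\iint E(s,t)\,\phi(s)\,t\,\Gamma(s,t)^3=O(\theta\eta).
\end{equation}

With $h=2\re(\ov N\psi)$, we have
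\[
E(s,t)=h(s)-h(t)-\ov{N(s)}\psi(t)+\ov{\psi(s)}N(t)-N(s)\ov{\psi(t)}+\psi(s)\ov{N(t)} .
\]
Only the last two terms contain monomials $s^{-k}t^l$ with $k\ge2$ and $l\ne0$. Reading
off their coefficients, we find that
\[
\hat E(-k,-1)=(k+1)b_k,\qquad \hat E(-k,l)=(k-l)b_k\bar b_l\qquad(k,l\ge2).
\]
The first integral in \eqref{telescope} is therefore equal to $\eta^2$.

Since $g$ is bounded and lies in $H^2_0$, the function $\phi(s)\,t\,\Gamma(s,t)^3$ involves
only monomials $s^kt^{-l}$ with $k,l\ge2$. Its $L^2$ norm is at most $\eta/3$, because
$|\Gamma|\le1$. By Lemma \ref{bounds}, $\sum_{k\ge2}k^2|b_k|^2\le\frac12$, and so
\[
\sum_{k,l\ge2}|\hat E(-k,l)|^2\le\sum_{k,l\ge2}(k^2+l^2)|b_k|^2|b_l|^2\le\eta^2 .
\]
Thus the second integral in \eqref{telescope} has modulus at most $\eta^2/3$. We conclude
that $\frac23\eta^2=O(\theta\eta)$.
\end{proof}

The passage to general operators and functions is routine.

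\begin{lem}\label{reduce}
Let $\Omega$ be a bounded convex domain, and let $F$ be a holomorphic matrix function with
$\|F\|\le1$ on $\Omega$. There are matrix polynomials $F_j$ with $\|F_j\|\le1$ on $\Omega$,
converging locally uniformly to $F$, and matrices $T_j$ with $W(T_j)\subseteq\Omega$, such
that $\liminf\|F_j(T_j)\|\ge\|F\|_\bfd$.
\end{lem}

\begin{proof}
We may assume that $0\in\Omega$. By Runge's theorem applied to $rF(rz)$ with $r\uparrow1$,
$F$ is a locally uniform limit of polynomials bounded by $1$ on $\Omega$. Choose operators
$S_j$ with $\ov{W(S_j)}\subseteq\Omega$ and $\|F(S_j)\|\to\|F\|_\bfd$. By continuity of the
Riesz--Dunford calculus, a subsequence $F_j$ of the polynomials satisfies
$\|F_j(S_j)-F(S_j)\|\to0$. Choose a unit vector $x=(x_1,\dots,x_m)$ with
$\|F_j(S_j)x\|\ge\|F_j(S_j)\|-1/j$. Let $T_j$ be the compression of $S_j$ to the span of
the vectors $S_j^lx_i$ with $0\le l\le\deg F_j$ and $1\le i\le m$. Then
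$W(T_j)\subseteq W(S_j)$ and $F_j(T_j)x=F_j(S_j)x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Omega$ is regular. In the setting of Section \ref{sec.near},
Proposition \ref{eta} gives $a^2\eta^2=O(\eps^2)$, and $\eps^2\le2-\kappa$. So
$\kappa\le2-ca^2\eta^2$ with an absolute constant $c\in(0,1]$. Lemma \ref{reduce} now gives
\eqref{mainineq}.

Next let $\Omega$ be any normalized bounded convex domain, and let $r>1$. By
\eqref{convex}, $\psi(rw)/r$ is the exterior map of a regular domain $\Omega_r$. Its
coefficients are $b_kr^{-k-1}$, so $a(\Omega_r)\to a(\Omega)$ and
$\eta(\Omega_r)\to\eta(\Omega)$ as $r\downarrow1$. The domains $r\Omega_r$ contain
$\ov\Omega$ and shrink to it. For a matrix polynomial $F$ and a matrix $T$ with
$W(T)\subseteq\Omega$, we have
\[
\|F(T)\|\le\big(2-c\,a(\Omega_r)^2\eta(\Omega_r)^2\big)\sup_{r\Omega_r}\|F\| .
\]
Let $r\downarrow1$ and apply Lemma \ref{reduce} to obtain \eqref{mainineq}. The assertion
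about the exponent follows from the next proposition.
\end{proof}

\begin{prop}
For small $b>0$, let $\Omega$ be the convex domain with exterior map $w+bw^{-2}$. Then
$a(\Omega)=1-2b^2$, $\eta(\Omega)=b$ and $C(\Omega)\ge2-O(b^2)$.
\end{prop}

\begin{proof}
For small $b$ the map is univalent and satisfies \eqref{convex}. Consider
\[
T=\begin{bmatrix}0&\sqrt2&0\\0&0&\sqrt2\\4b&0&0\end{bmatrix},\qquad F(z)=z^2(1-2bz^3).
\]
The characteristic polynomial of $\re(e^{-i\vartheta}T)$ is
$\lambda^3-(1+4b^2)\lambda-2b\cos3\vartheta$. Its largest root is
$1+b\cos3\vartheta+O(b^2)$, uniformly in $\vartheta$. The support function of $\Omega$ in
the direction $e^{i\vartheta}$ is at least
$\re\big(e^{-i\vartheta}\psi(e^{i\vartheta})\big)=1+b\cos3\vartheta$. Hence
$W(rT)\subseteq\Omega$ for some $r=1-O(b^2)$.

On $\T$ we have $F(\psi(w))=w^2\big(1+2b(\bar w^3-w^3)+O(b^2)\big)$, and $\bar w^3-w^3$ is
purely imaginary. So $\sup_\Omega|F|=1+O(b^2)$. Since $T^3=8b$, we have
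$F(rT)=r^2(1-16r^3b^2)T^2$. Finally $\|T^2\|\ge2$.
\end{proof}

\section{A characterization of ellipses}

We first show that no improvement is possible on an ellipse. The bound below can also be
deduced from the example of Tsikalas \cite{Ts} for the annulus, together with the norm
identity in \cite[Section 11]{ALY}. We give a direct example, built from the weighted
shift of Crabb \cite{Crabb}.

\begin{prop}\label{lower}
For every $\de\in[0,1)$ we have $C(G_\de)=\Ccb(G_\de)=2$.
\end{prop}

\begin{proof}
Let $n\ge2$. On $\C^{n+1}$, with basis $e_0,\dots,e_n$, let $S$ be the nilpotent forward
shift with the $n$ weights $\sqrt2,1,\dots,1,\sqrt2$. By the inequality of the arithmetic
and geometric means,
\[
|\ip{Sx}x|\le\sqrt2|x_0x_1|+\sum_{j=1}^{n-2}|x_jx_{j+1}|+\sqrt2|x_{n-1}x_n|\le\|x\|^2 .
\]
Hence $T=S+\de S^*$ satisfies $W(T)\subseteq K_\de$. As $T$ is tridiagonal,
$\ip{T^je_0}{e_n}$ is $0$ for $j<n$ and is $2$ for $j=n$. The polynomial $\Phi_n$ is monic
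of degree $n$, so $\|\Phi_n(T)\|\ge2$. By \eqref{dickson},
$\Phi_n(w+\de/w)=w^n+\de^nw^{-n}$, so $|\Phi_n|\le1+\de^n$ on $K_\de$. Using $rT$ with
$r\uparrow1$, we obtain $C(G_\de)\ge2/(1+\de^n)$. Now let $n\to\infty$. The upper bound is
contained in \eqref{mainineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{character}]
Proposition \ref{lower} gives (i)$\Rightarrow$(iii). Theorem \ref{main} gives
(iii)$\Rightarrow$(iv)$\Rightarrow$(i).

Condition (ii) is invariant under the maps $z\mapsto\lambda z+\mu$. Indeed, such a map
multiplies $\Phi_k(T)$ by $(\lambda/|\lambda|)^k$, and this factor can be absorbed into
$Y$. So Theorem \ref{structure} gives (i)$\Rightarrow$(ii).

Assume (ii), with $\Omega$ normalized, and apply it to a point $z\in\Omega$ regarded as an
operator on $\C$. By \eqref{faber} there is a $2\times2$ matrix $Y$ such that, for large $w$,
\begin{equation}\label{rational}
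\frac{\psi'(w)}{\psi(w)-z}+\frac1w=2\big((w-Y)^{-1}\big)_{11}.
\end{equation}
Thus $\psi'/(\psi-z)$ is rational. Taking the quotient for two values of $z$, we see that
$\psi$ is rational, say of degree $d$. Choose $z\in\Omega$ different from $\psi(0)$ and from
the critical values of $\psi$. The left side of \eqref{rational} has a pole at each of the
$d$ solutions of $\psi(w)=z$, and at each finite nonzero pole of $\psi$. The right side has
at most two poles. So either $d=1$, or $d=2$ and the finite pole of $\psi$ is $0$. In both
cases $\psi(w)=w+b_1/w$, and (i) holds.
\end{proof}

\section{Unbounded convex domains}

Let $\Pi=\{z:|\im z|<1\}$. The next lemma is due to Putinar and Tsikalas \cite{PT}, who use
a continuous analogue of the weighted shifts of \cite{Ts}. For completeness we include a
short proof of the same kind.

\begin{lem}\label{strip}
$C(\Pi)\ge2$.
\end{lem}

\begin{proof}
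Fix $l>0$. Let $T=-i\,d/dx$ act on the span of the functions $e^{\pi ikx/l}$, $|k|\le n$, in
$L^2([-l,l],e^{2|x|}dx)$. Integration by parts gives
$\im\ip{Tp}p=\int\mathrm{sgn}(x)|p|^2e^{2|x|}dx$, so $W(rT)\subseteq\Pi$ for $0<r<1$. The
operator $\cos(lT)$ is translation by $l$ modulo $2l$. As trigonometric polynomials are
dense, its norm tends to $e^l$ when $n\to\infty$. Since $|\cos lz|\le\cosh l$ on $\Pi$, we
get $C(\Pi)\ge e^l/\cosh l$. Let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
Assume that $0\in\Omega$, and let $\Sigma=\bigcap_{r>0}r^{-1}\ov\Omega$ be the recession
cone. It is a closed convex cone, different from $\{0\}$ and from $\C$. It has interior
points exactly when $\Omega$ contains a sector of positive opening. Put
$\Omega^r=(r^{-1}\Omega)\cap\D$. A compact subset of $\Omega$ lies in $r\Omega^r$ for all
large $r$, so
\begin{equation}\label{exhaust}
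\Ccb(\Omega)\le\liminf_{r\to\infty}\Ccb(\Omega^r)\le2 .
\end{equation}

Suppose that $\Sigma$ has interior points. The closures of the $\Omega^r$ decrease to the
circular sector $\Sigma\cap\ov\D$, whose interior $\Omega^\infty$ is not elliptical. The
areas converge. By Carath\'eodory's kernel theorem \cite[Chapter 1]{Pom}, so does each
Laurent coefficient of the exterior maps. Hence $a(\Omega^r)\to a(\Omega^\infty)>0$ and
$\liminf\eta(\Omega^r)\ge\eta(\Omega^\infty)>0$. Theorem \ref{main} and \eqref{exhaust}
give $\Ccb(\Omega)<2$.

Suppose that $\Sigma$ has no interior points. After a rotation,
$[0,\infty)\subseteq\Sigma\subseteq\R$. For $x>0$ the set $\{y:x+iy\in\Omega\}$ is an
interval $(-y_-(x),y_+(x))$. The functions $y_\pm$ are positive and concave, hence
nondecreasing. Because $\Sigma\subseteq\R$, they are finite and are $o(x)$ as
$x\to\infty$. Their one-sided derivatives lie between $0$ and $y_\pm(x)/x$, and so tend
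to $0$.

Let $\Omega_x$ be the image of $\Omega$ under the map $z\mapsto\lambda z+\mu$, $\lambda>0$,
that sends the cross-section at $x$ onto the segment $(-i,i)$. In the half-plane
$\re z>-\lambda x/2$, the domain $\Omega_x$ is bounded by two graphs through $\pm i$ whose
slopes tend uniformly to $0$ as $x\to\infty$. Also $\lambda x\to\infty$. Hence
$\Omega_x\to\Pi$ in the sense of kernel convergence with respect to $0$. The conformal maps
$\chi_x:\Omega_x\to\Pi$ with $\chi_x(0)=0$ and $\chi_x'(0)>0$ therefore tend to the
identity, locally uniformly on $\Pi$. If $\phi$ is holomorphic with $|\phi|\le1$ on $\Pi$
and $\ov{W(T)}\subseteq\Pi$, then for large $x$
\[
C(\Omega)=C(\Omega_x)\ge\|(\phi\circ\chi_x)(T)\|\longrightarrow\|\phi(T)\| .
\]
So $C(\Omega)\ge C(\Pi)\ge2$ by Lemma \ref{strip}, and \eqref{exhaust} completes the proof.
\end{proof}

\section{The extension constant for a slice of the symmetrized bidisc}

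\begin{proof}[Proof of Theorem \ref{bidisc}]
By Theorem \ref{alyext} and Proposition \ref{lower}, the best extension constant is
$C(G_\de)=2$. It remains to show that no $\phi$ has $\|\phi\|_\infty=1$ and
$\|\phi\|_\bfd=2$.

Suppose that $\phi$ does, and take scalar polynomials $F_j$ and matrices $T_j$ from Lemma
\ref{reduce}. The domain $G_\de$ is regular, so Section \ref{sec.near} applies to each
pair, with $m=1$ and with $\theta\to0$ as $j\to\infty$. By Lemma \ref{near}(ii), the
positive number $\rho_2$ tends to $1$. By Lemma \ref{near}(iv), the distance in $L^2(\T)$
from $q_j=F_j\circ\psi$ to $H^2_0$ then tends to $0$. In particular $\hat q_j(-k)\to0$ for
each $k\ge0$.

Now $q_j(w)=F_j(w+\de/w)$ is invariant under $w\mapsto\de/w$, so
$\hat q_j(-k)=\de^k\hat q_j(k)$. Since $\de>0$, every Fourier coefficient of $q_j$ tends to
$0$. As $|q_j|\le1$, it follows that $q_j\to0$ weakly in $L^2(\T)$. By Cauchy's formula,
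$F_j(z)=\int q_j\,N/(\psi-z)\to0$ for each $z\in G_\de$. Hence $\phi=0$, which is a
contradiction.
\end{proof}

\end{document}
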